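\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\def\f{\varphi}
\def\e{\varepsilon}
\def\dc{dd^c}

\begin{document}

\title{Pluripotential Chern-Ricci flows by time discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dang's existence and uniqueness theorem for degenerate parabolic complex Monge-Amp\`ere equations on compact Hermitian manifolds. The solution is the limit of an implicit Euler scheme. Its semi-concavity in time comes from comparing each step with the mean of its two neighbours, and this one estimate also controls the first time derivative. The proof uses only elliptic pluripotential theory: no smooth flow is solved and the data are not regularized. The same elliptic maximum principle gives uniqueness, with no continuity assumption on subsolutions.
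\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Chern-Ricci flow $\partial_t\omega=-\mathrm{Ric}(\omega)$ deforms a Hermitian metric in the direction opposite to its Chern-Ricci form. Its smooth theory is due to Gill \cite{Gil11} and Tosatti-Weinkove \cite{TW15}. To run it on a variety with log terminal singularities, as Song and Tian \cite{ST17} did for the K\"ahler-Ricci flow, one passes to a resolution. There the flow becomes a scalar equation whose reference forms degenerate and whose density has zeros and poles.

\subsection*{Parabolic pluripotential method}
Let $X$ be a compact Hermitian manifold of dimension $n$ with a volume form $dV$, and let $0<T<\infty$. The equation in question is
\begin{equation}\label{cmaf}\tag{CMAF}
dt\wedge(\omega_t+\dc\f_t)^n=e^{\dot\f_t+F(t,x,\f_t)}f\,dV\wedge dt
\quad\text{in } X_T:=(0,T)\times X,
\end{equation}
with the following data.
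\begin{itemize}
\item $\theta$ is a smooth semi-positive $(1,1)$-form which is big: there is a $\theta$-psh function $\rho$ with analytic singularities such that $\theta+\dc\rho$ dominates a Hermitian form. We put $\Omega=\{\rho>-\infty\}$.
\item $(\omega_t)_{t\in[0,T]}$ is a smooth family of $(1,1)$-forms and, for some $A>0$,
\[
\theta\le\omega_t,\qquad -A\omega_t\le\dot\omega_t\le A\omega_t,\qquad \ddot\omega_t\le A\omega_t .
\]
\item $F$ is continuous on $[0,T]\times X\times\mathbb R$, quasi-increasing in $r$, and locally uniformly Lipschitz and semi-convex in $(t,r)$; see Section~\ref{sect: assumptions}.
\item $f\in L^p(X)$ for some $1<p<\infty$, and $f>0$ almost everywhere.
\end{itemize}
None of the forms is assumed closed. The unknown $\f$ belongs to the class $\mathcal P(X_T,\omega)$ of parabolic potentials, recalled in Section~\ref{sect: pp}.

Guedj, Lu and Zeriahi introduced this framework in domains of $\mathbb C^n$ and on K\"ahler manifolds \cite{GLZ21,GLZ20}. Dang carried it to Hermitian manifolds. We give a new proof of his main theorem \cite[Theorem A]{Dan24}:

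\begin{bigthm}\label{thmA}
For every bounded $\omega_0$-psh function $\f_0$, the equation \eqref{cmaf} has a solution $\f\in\mathcal P(X_T,\omega)$ with the following properties:
\begin{itemize}
\item $\f$ is bounded on $[0,T)\times X$;
\item $\f$ is continuous on $(0,T)\times\Omega$;
\item $\f$ is locally uniformly semi-concave in $t\in(0,T)$;
\item as $t\to0^+$, $\f_t$ tends to $\f_0$ in $L^1(X)$ and at every point of $X$.
\end{itemize}
\end{bigthm}

We also recover the monotonicity of $\f_t-n(t\log t-t)+Ct$, and we obtain $\ddot\f\le C/t$ near $t=0$, where \cite{Dan24} has $C/t^2$. Our second result is the accompanying comparison principle \cite[Theorem B]{Dan24}, without the hypothesis made there that the subsolution be continuous on $(0,T)\times\Omega$.

\begin{bigthm}\label{thmB}
Let $\f,\psi\in\mathcal P(X_T,\omega)$ be a bounded subsolution and a bounded supersolution of \eqref{cmaf}, with initial data $\f_0\le\psi_0$. If $\psi$ is locally uniformly semi-concave in $t$, then $\f\le\psi$. In particular, the solution in Theorem~\ref{thmA} is the only bounded one which starts at $\f_0$ and is locally uniformly semi-concave in $t$.
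\end{bigthm}

The further results of \cite{Dan24} (stability, partial smoothness, and the geometric application resting on the latter) are not reproved here.

\subsection*{Time discretization}
The existence proofs in \cite{GLZ20,Dan24} regularize the data and invoke the long time existence of smooth flows. They bound $\dot\f$ from above, $\dot\f$ from below and $\ddot\f$ from above by separate maximum principle arguments. They then pass to the limit by means of elliptic stability and continuity theorems and parabolic convergence theorems. Kang's extension to more general measures \cite{Kan26} builds on these solutions. The other pluripotential construction goes through Perron envelopes \cite{GLZ21,Dan22,Sun26}.

We keep the data as they are. We fix a step $h$, put $t_k=kh$ and $u_0=\f_0$, and solve successively
\[
(\omega_{t_k}+\dc u_k)^n=\exp\Big(\frac{u_k-u_{k-1}}{h}+F(t_{k-1},\cdot,u_{k-1})\Big)f\,dV .
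\]
These are elliptic equations of the kind solved by Guedj and Lu \cite{GL23}, whose theorem is also an input of \cite{Dan24}.

The main estimate is easiest to see when $F=0$ and $\omega_t$ is affine in $t$. Let $\ddot u_k$ be the second difference quotient and $Y_k=\exp(\frac hn\sup_X\ddot u_k)$. Comparing $u_k$ with $\frac12(u_{k-1}+u_{k+1})$ gives
\[
Y_1\le2,\qquad Y_k+Y_{k-1}^{-1}\le 2 .
\]
Hence $Y_k\le1+1/k$ and $\ddot u_k\le n/t_k$, whatever the initial data. In general there are error terms involving first differences, and we absorb them by interpolation. The Lipschitz bound in time is then a consequence of semi-concavity, and so is the convergence of the time derivatives as $h\to0$.

Several ingredients come from elsewhere. Implicit discretization is the method of Rothe \cite{Rot30} and Crandall-Liggett \cite{CL71}. For the K\"ahler-Ricci flow it is Rubinstein's Ricci iteration with small time step \cite{Rub08,DR19}. The bound $\ddot u_k\le n/t_k$ is a discrete form of the lower bound $-n/t$ for the scalar curvature along that flow, and it is an estimate of Aronson-B\'enilan type \cite{AB79}; see \cite{Cou26} for such estimates in another discrete scheme. Lemma~\ref{lem: stability} is a qualitative version of known stability estimates, and its proof by an auxiliary equation and the domination principle follows an idea found in \cite{GL23} and \cite[Section 3.1]{Dan26}. The barriers, and the averaging and shifting in time of subsolutions, are adapted from \cite{GLZ20,GLZ21}. Backward difference quotients were used to compare semi-concave potentials by Kang \cite{Kan25}. What we have not found in earlier work is the construction of pluripotential flows through the scheme, and the discrete estimate of Proposition~\ref{prop: concave}.

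\subsection*{Organization of paper}
Section~\ref{sect: prelim} lists the elliptic results that we quote and draws a maximum principle and a compactness statement from them. The scheme is estimated in Section~\ref{sect: estimates}. Theorem~\ref{thmA} is proved in Section~\ref{sect: existence} and Theorem~\ref{thmB} in Section~\ref{sect: uniqueness}.

\section{Preliminaries}\label{sect: prelim}

We write $\dc=i\partial\bar\partial$ and $\mu=f\,dV$. We fix a Hermitian form $\omega_X$ with $\omega_t\le\omega_X$ for all $t$, and $\delta>0$ with $\theta+\dc\rho\ge\delta\omega_X$.

\subsection{Recap on elliptic pluripotential theory}

\subsubsection{Monge-Amp\`ere operators}
For a smooth real $(1,1)$-form $\alpha$ and a bounded $\alpha$-psh function $u$, we put $\MA_\alpha(u)=(\alpha+\dc u)^n$. We abbreviate $\MA_{\omega_t}$ to $\MA_t$.

We use freely the basic properties of quasi-psh functions and of this operator \cite{BT82,DK12,GZ17}. Mixed products are positive and multilinear, so $\MA_\alpha(u)$ increases with $\alpha$. It is weakly continuous under uniform convergence of $\alpha$ and $u$. Its mass is controlled by upper bounds for $\alpha$ and $|u|$ (Chern-Levine-Nirenberg). Uniformly bounded families of $\alpha$-psh functions are relatively compact in $L^1$. If $\alpha$-psh functions $u_j$ converge in $L^1$ to an $\alpha$-psh function $u$, then $\limsup u_j\le u$ everywhere (Hartogs).

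Beyond this we quote four results. In (E1), (E2) and (E4), $\alpha$ is smooth, semi-positive and big; this holds for $\theta/2$ and for every smooth $\alpha\ge\theta$.

\begin{itemize}
\item[(E1)] \emph{Existence} \cite[Theorem B]{GL23}. If $0\le g\in L^p(X)$ has positive integral and $\beta>0$, there is a bounded $\alpha$-psh function $u$ with $\MA_\alpha(u)=e^{\beta u}g\,dV$.
\item[(E2)] \emph{Domination} \cite[Proposition 1.12]{GL23}. If $u,v$ are bounded $\alpha$-psh functions and $\MA_\alpha(u)\le c\MA_\alpha(v)$ on $\{u<v\}$ for some $c\in[0,1)$, then $u\ge v$.
\item[(E3)] \emph{Mixed inequality} \cite[Theorem 1.3]{Din09}. Let $u_1,u_2$ be bounded psh functions in a coordinate ball with $(\dc u_i)^n\ge g_i^n\mu$, where $g_i\ge0$ are bounded Borel functions. Then $(\dc u_1)^j\wedge(\dc u_2)^{n-j}\ge g_1^jg_2^{n-j}\mu$ for $0\le j\le n$.
\item[(E4)] \emph{Regularization} \cite{Dem92,BK07}. Every bounded $\alpha$-psh function is the decreasing limit of smooth functions $\chi_j$ with $\alpha+\dc\chi_j\ge-o(1)\,\omega_X$.
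\end{itemize}

The following form of (E3) is well known; compare \cite[Lemma 1.9]{Ngu16}.

\begin{lemma}\label{lem: concavity}
For $i=1,2$, let $u_i$ be a bounded $\alpha_i$-psh function with $\MA_{\alpha_i}(u_i)\ge g_i^n\mu$, where $g_i\ge0$ is bounded. If $c_1,c_2\ge0$ and $\alpha\ge c_1\alpha_1+c_2\alpha_2$, then
\[
\MA_\alpha(c_1u_1+c_2u_2)\ge(c_1g_1+c_2g_2)^n\mu .
\]
If $g_i^n=e^{b_i}$ and $c_1+c_2=1$, the right-hand side is at least $e^{c_1b_1+c_2b_2}\mu$.
\end{lemma}

\begin{proof}
Fix $\e>0$. Near any point there are real quadratic polynomials $P_i$ with $\alpha_i\le\dc P_i\le\alpha_i+\e\omega_X$. Applying (E3) to $P_i+u_i$ and using the binomial formula, we get the claimed inequality with $\alpha+(c_1+c_2)\e\omega_X$ in place of $\alpha$. Let $\e\to0$. The last assertion is the convexity of the exponential.
\end{proof}

\subsubsection{Maximum principle}
If $u,v$ are smooth, then $\MA_\alpha(v)\le\MA_\alpha(u)$ at a maximum point of $v-u$. For bounded potentials this remains true up to an arbitrarily small error.

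\begin{lemma}\label{lem: max}
Let $\alpha\ge\theta$, let $u,v$ be bounded $\alpha$-psh functions, and let $a,b$ be bounded Borel functions such that $\MA_\alpha(u)\le e^a\mu$ and $\MA_\alpha(v)\ge e^b\mu$. For every $\e>0$ there is $x\in X$ with
\[
(v-u)(x)>\sup_X(v-u)-\e\qquad\text{and}\qquad b(x)<a(x)+\e .
\]
Consequently, for every $h>0$,
\begin{equation}\label{eq: max}
\sup_X(v-u)\le\sup_X\big(v-u-h(b-a)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $m=\sup_X(v-u)$. If there is no such point, then $\MA_\alpha(u)\le e^{-\e}\MA_\alpha(v)$ on the set $\{u<v-m+\e\}$. By (E2), $v-u\le m-\e$ on $X$, which is absurd. Evaluating at $x$ and letting $\e\to0$ gives \eqref{eq: max}.
\end{proof}

\subsubsection{Stability}

\begin{lemma}\label{lem: stability}
Let $\alpha\ge\theta$, and let $u_j,v_j$ be $\alpha$-psh functions with $|u_j|,|v_j|\le R$ and $\MA_\alpha(u_j)\le C\mu$. If $(v_j-u_j)_+\to0$ in $L^1(X)$, then $\sup_X(v_j-u_j)_+\to0$.
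\end{lemma}

\begin{proof}
Otherwise, after extraction, there is $\e>0$ with $\sup_X(v_j-u_j)>2\e$ for all $j$. The volume of $E_j=\{u_j<v_j-\e\}$ tends to $0$, hence so does $\|f\mathbf 1_{E_j}\|_{L^p}$. Extracting again, we may assume that
\[
g:=f\Big(1+\sum_j j\mathbf 1_{E_j}\Big)\in L^p(X).
\]
By (E1) there is a bounded $\alpha$-psh function $w$ with $\MA_\alpha(w)=e^wg\,dV$. Let $W=\sup_X|w|$, choose $c\in(0,1)$ with $2c(R+W)\le\e$, and put
\[
\tilde v_j=(1-c)v_j+cw-c(R+W)-\e .
\]
Then $v_j-2\e\le\tilde v_j\le v_j-\e$. On $\{u_j<\tilde v_j\}\subset E_j$ we have, for large $j$,
\[
\MA_\alpha(\tilde v_j)\ge c^ne^{-W}j\,\mu\ge2\MA_\alpha(u_j).
\]
By (E2), $u_j\ge\tilde v_j\ge v_j-2\e$, a contradiction.
\end{proof}

\begin{corollary}\label{cor: compact}
Let $\alpha\ge\theta$, and let $\mathcal K$ be the set of $\alpha$-psh functions $u$ with $|u|\le R$ and $\MA_\alpha(u)\le C\mu$. Every sequence in $\mathcal K$ has a subsequence converging uniformly on $X$, and every $u\in\mathcal K$ is continuous on $\Omega$.
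\end{corollary}

\begin{proof}
Choose a subsequence converging in $L^1$. Lemma~\ref{lem: stability}, applied to any two subsequences of it, shows that it is uniformly Cauchy.

Now let $u\in\mathcal K$. By (E4) there are smooth $\chi_j\searrow u$ with $\alpha+\dc\chi_j\ge-\e_j\delta\omega_X$, where $0<\e_j<1$ and $\e_j\to0$. The functions
\[
v_j=\max\{(1-\e_j)\chi_j+\e_j\rho,\,-R\}
\]
are $\alpha$-psh, uniformly bounded, and converge to $u$ on $\Omega$. Lemma~\ref{lem: stability} with $u_j=u$ gives $(1-\e_j)\chi_j+\e_j\rho\le u+o(1)$ uniformly on $X$. Since $\chi_j\ge u$ and $\rho$ is locally bounded on $\Omega$, the functions $\chi_j$ converge to $u$ locally uniformly on $\Omega$.
\end{proof}

\subsection{Parabolic potentials}\label{sect: pp}

\begin{definition}[\cite{GLZ20,Dan24}]
A function $\f$ on $X_T$ belongs to $\mathcal P(X_T,\omega)$ if each slice $\f_t=\f(t,\cdot)$ is $\omega_t$-psh and $t\mapsto\f(t,x)$ is Lipschitz on compact subintervals of $(0,T)$, uniformly in $x$. It is \emph{locally uniformly semi-concave} if, for each compact interval $J\subset(0,T)$, there is $C_J$ such that $t\mapsto\f(t,x)-C_Jt^2$ is concave on $J$ for all $x$. It has \emph{initial data} $\f_0$ if $\f_t\to\f_0$ in $L^1(X)$ as $t\to0^+$.
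\end{definition}

Let $\f\in\mathcal P(X_T,\omega)$ be bounded. By Fubini's theorem, for almost every $t$ the derivative $\dot\f_t$ exists almost everywhere on $X$. The left-hand side of \eqref{cmaf} is the measure obtained by integrating $\MA_t(\f_t)$ in $t$. One calls $\f$ a \emph{subsolution}, a \emph{supersolution} or a \emph{solution} if \eqref{cmaf} holds in the sense of measures with $\ge$, $\le$ or $=$, respectively. Test against products $\chi(t)\xi(x)$, with $\xi$ in a countable dense set of non-negative continuous functions. This shows that it is equivalent to require the same relation between
\[
\MA_t(\f_t)\qquad\text{and}\qquad e^{\dot\f_t+F(t,\cdot,\f_t)}\mu
\]
for almost every $t$.

\subsection{Assumptions and notations}\label{sect: assumptions}

\subsubsection{The densities}
The assumptions on $F$ mean the following. There is $\lambda\ge0$ such that $F(t,x,r)+\lambda r$ is non-decreasing in $r$. For each $R>0$ there is $L=L(R)>0$ such that, for all $x\in X$ and for $(t,r),(t',r')\in[0,T]\times[-R,R]$,
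\[
|F(t,x,r)-F(t',x,r')|\le L(|t-t'|+|r-r'|),
\]
and $F(t,x,r)+L(t^2+r^2)$ is convex on this rectangle.

By (E1) we can fix bounded functions $\phi\in\PSH(X,\theta/2)$ and $\Phi\in\PSH(X,\omega_X)$ with
\[
\MA_{\theta/2}(\phi)=e^{\phi}\mu,\qquad \MA_{\omega_X}(\Phi)=e^{\Phi}\mu .
\]
We let $B>0$ be a common upper bound for $|\phi|$, $|\Phi|$, $|\f_0|$ and $|F(\cdot,\cdot,0)|$.

\subsubsection{The forms}
The bounds on $\dot\omega_t$ give $\omega_s\le e^{A|t-s|}\omega_t$. By Taylor's formula and the bound on $\ddot\omega_t$,
\begin{equation}\label{eq: forms}
\omega_{t-h}+\omega_{t+h}\le(2+\kappa h^2)\,\omega_t,\qquad\kappa:=Ae^{AT}.
\end{equation}
If $|t-s|\le\e<1/(2A)$, we also have
\[
\omega_t\ge(1-A\e)e^{-A\e}\omega_s+A\e\theta\ge(1-2A\e)\,\omega_s+2A\e\,(\theta/2).
\]
This allows us to move potentials from time $s$ to time $t$. If $u$ is bounded and $\omega_s$-psh, then
\[
S_\e u:=(1-2A\e)u+2A\e\phi
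\]
is $\omega_t$-psh, and $|S_\e u-u|\le2A\e(\sup|u|+B)$. By Lemma~\ref{lem: concavity},
\begin{gather}
\MA_t(S_\e u)\ge(2A\e)^ne^{-B}\mu,\label{eq: S1}\\
\MA_s(u)\ge e^b\mu\ \Longrightarrow\ \MA_t(S_\e u)\ge e^{(1-2A\e)b-2AB\e}\mu\label{eq: S2}
\end{gather}
for every bounded Borel function $b$.

\section{A priori estimates}\label{sect: estimates}

Put $R=3Be^{(\lambda+1)T}$ and $L=L(R)$. Let $N\ge2$ be an integer such that $h=T/N$ satisfies $hL\le1$, and put $t_k=kh$. For a sequence $(u_k)$ we write
\[
\dot u_k=\frac{u_k-u_{k-1}}h,\qquad
\ddot u_k=\frac{u_{k+1}-2u_k+u_{k-1}}{h^2},\qquad
F_k=F(t_k,\cdot,u_k).
\]
Starting from $u_0=\f_0$, we define bounded $\omega_{t_k}$-psh functions $u_1,\dots,u_N$ by
\begin{equation}\label{eq: scheme}
\MA_{t_k}(u_k)=e^{q_k}\mu,\qquad q_k:=\dot u_k+F_{k-1}.
\end{equation}
This is possible by (E1), with $\beta=1/h$ and $g=e^{F_{k-1}-u_{k-1}/h}f$. In this section, $C$ denotes positive constants depending only on the data, and in particular not on $N$ or $k$.

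\subsection{Bounding the oscillation}

\begin{proposition}\label{prop: bound}
We have $|u_k|\le R$ for $0\le k\le N$.
\end{proposition}

\begin{proof}
Put $R_k=3B(1+(\lambda+1)h)^k\le R$ and $\gamma_k=R_k-B$. It suffices to prove
\[
\phi-\gamma_k\le u_k\le\Phi+\gamma_k .
\]
This holds for $k=0$. Assume it for $k-1$, and put $r=\Phi+\gamma_{k-1}$, so that $0\le r\le R_{k-1}$. Since $hL\le1$, the map $s\mapsto s-hF(t,x,s)$ is non-decreasing on $[-R,R]$. As $F$ is quasi-increasing, we get
\[
u_k-hq_k=u_{k-1}-hF_{k-1}\le r-hF(t_{k-1},\cdot,r)\le r+h(B+\lambda R_{k-1}).
\]
Since $\MA_{\omega_X}(u_k)\ge e^{q_k}\mu$, inequality \eqref{eq: max} gives
\[
\sup_X(u_k-\Phi)\le\sup_X(u_k-hq_k-\Phi+h\Phi)\le\gamma_{k-1}+h(2B+\lambda R_{k-1})\le\gamma_k .
\]
Similarly, $r=\phi-\gamma_{k-1}$ takes values in $[-R_{k-1},0]$ and $u_k-hq_k\ge r-h(B+\lambda R_{k-1})$. Since $\MA_{t_k}(\phi)\ge e^\phi\mu$, we obtain $\sup_X(\phi-u_k)\le\sup_X(\phi-h\phi-u_k+hq_k)\le\gamma_k$.
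\end{proof}

In particular $|F_k|\le C$. The next two bounds will identify the initial data of the limit.

\begin{proposition}\label{prop: initial}
For $0\le l<k\le N$ and $\e=t_k-t_l$,
\[
u_k-u_l\ge\e\,(n\log\e-C),\qquad\int_X(u_k-u_0)_+\,d\mu\le Ct_k .
\]
\end{proposition}

\begin{proof}
If $2A\e\ge1$, the first bound follows from Proposition~\ref{prop: bound}. Otherwise put $v=S_\e u_l$. By \eqref{eq: S1} and \eqref{eq: max}, for $l<i\le k$,
\[
\sup_X(v-u_i)\le\sup_X(v-u_{i-1})+h(C-n\log\e).
\]
Summing over $i$ and using $|v-u_l|\le C\e$ gives the first bound. The second follows by summing the inequalities
\[
\int_X(\dot u_i)_+\,d\mu\le\int_Xe^{\dot u_i}d\mu\le C\int_X\MA_{t_i}(u_i)\le C,
\]
the last of which is the Chern-Levine-Nirenberg inequality.
\end{proof}

\subsection{Semi-concavity in time}
We use an elementary interpolation inequality. Suppose that $m\ge1$ is an integer with $m\le k\le N-m$, and that $\ddot u_i\le\Lambda$ for $|i-k|<m$, where $\Lambda\ge0$. Then
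\begin{equation}\label{eq: interpolation}
|\dot u_k|\le\frac{2R}{mh}+\Lambda mh .
\end{equation}
Indeed, $\dot u_{k+j}-\Lambda mh\le\dot u_k\le\dot u_{k-j}+\Lambda mh$ for $0\le j<m$, and the sums telescope when we average over $j$.

Put $\tau(t)=\min(t,T-t)$ and $\tau_k=\tau(t_k)$.

\begin{proposition}\label{prop: concave}
We have $\ddot u_k\le C/\tau_k$ for $1\le k\le N-1$.
\end{proposition}

\begin{proof}
Put $w_i=\ddot u_i-\kappa u_i$ and
\[
K=\max_{1\le i\le N-1}\ \tau_i\sup_Xw_i .
\]
It suffices to bound $K$, so we may assume that $K$ exceeds any given constant depending only on the data. Let $k$ realize the maximum, and put $\tau=\tau_k$ and $M=\sup_Xw_k=K/\tau$. Note that $M\ge K/T$ is large as well.

\smallskip
\noindent\textbf{Step 1.} \emph{Comparison with the neighbours.}
Let $v=(u_{k+1}+u_{k-1})/(2+\kappa h^2)$, so that $v-u_k$ is a positive multiple of $w_k$. By \eqref{eq: forms} and Lemma~\ref{lem: concavity}, $v$ is $\omega_{t_k}$-psh and
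\[
\MA_{t_k}(v)\ge\Big(\frac{e^{q_{k+1}/n}+e^{q_{k-1}/n}}{2+\kappa h^2}\Big)^n\mu ,
\]
where we set $q_0=-\infty$. Lemma~\ref{lem: max} provides a point $x$ at which
\begin{equation}\label{eq: key}
w_k\ge M-h\qquad\text{and}\qquad e^y+e^z\le2+Ch^2,
\end{equation}
where $y=(q_{k+1}-q_k)/n$ and $z=(q_{k-1}-q_k)/n$. From now on all functions are evaluated at $x$. We have
\begin{equation}\label{eq: y}
ny=h\ddot u_k+F_k-F_{k-1}\ge h(M-C)-|F_k-F_{k-1}| .
\end{equation}
Since $y\le C$ by \eqref{eq: key}, this gives $hM\le C$, that is, $h\le C\tau/K$.

\smallskip
\noindent\textbf{Step 2.} \emph{First differences are small compared with $M$.}
Let $m=\lceil\tau/(h\sqrt K)\rceil$. As $K$ is large and $h\le C\tau/K$,
\[
\tau/\sqrt K\le mh\le2\tau/\sqrt K\le\tau/2 .
\]
In particular $h\le\tau/2$ and $k\ge2$. For $|i-k|\le m$ we have $\tau_i\ge\tau/2$, hence $\ddot u_i\le2M+\kappa R\le3M$. Applying \eqref{eq: interpolation} at $k$ and at $k-1$, we find
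\begin{equation}\label{eq: first}
|\dot u_k|+|\dot u_{k-1}|\le C\sqrt K/\tau=CM/\sqrt K .
\end{equation}
Since $|F_k-F_{k-1}|\le Lh(1+|\dot u_k|)$ and $K$ is large, \eqref{eq: y} now yields
\begin{equation}\label{eq: ylower}
ny\ge hM/2 .
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{A lower bound for $y+z$.}
We have
\[
n(y+z)=h(\ddot u_k-\ddot u_{k-1})+F_k-2F_{k-1}+F_{k-2}.
\]
The error terms below are all controlled by $M^2/K=M/\tau$, because $1\le M\le TM/\tau$. The midpoint of $(t_k,u_k)$ and $(t_{k-2},u_{k-2})$ is $(t_{k-1},u_{k-1}+h^2\ddot u_{k-1}/2)$. The semi-convexity and the Lipschitz property of $F$, together with \eqref{eq: first}, therefore give
\[
F_k-2F_{k-1}+F_{k-2}\ge-Lh^2|\ddot u_{k-1}|-Ch^2M^2/K .
\]
By the definition of $K$, $w_{k-1}\le K/(\tau-h)\le M+2hM/\tau$. Thus
\[
\ddot u_{k-1}\le\beta:=M+2hM/\tau+\kappa u_{k-1},\qquad|\beta|\le3M .
\]
As $s\mapsto s+Lh|s|$ is non-decreasing, $\ddot u_{k-1}+Lh|\ddot u_{k-1}|\le\beta+3LhM$. On the other hand, $\ddot u_k\ge M-h+\kappa u_k$ by \eqref{eq: key}. Altogether,
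\begin{equation}\label{eq: sum}
n(y+z)\ge-h^2\Big(1+\frac{2M}\tau+\kappa|\dot u_k|+3LM+\frac{CM^2}K\Big)\ge-\frac{Ch^2M^2}K .
\end{equation}

\smallskip
\noindent\textbf{Step 4.} \emph{Conclusion.}
Since $y\ge0$, we have $e^y+e^z\ge2+y+z+y^2/2$. By \eqref{eq: ylower}, \eqref{eq: key} and \eqref{eq: sum},
\[
\frac{h^2M^2}{8n^2}\le\frac{y^2}2\le Ch^2-(y+z)\le\frac{Ch^2M^2}K .
\]
Hence $K\le C$.
\end{proof}

\subsection{Lipschitz control in time}

\begin{corollary}\label{cor: lip}
We have $|\dot u_k|\le C/\tau_k$ for $1\le k\le N-1$.
\end{corollary}

\begin{proof}
Apply \eqref{eq: interpolation} with $m=\lceil\tau_k/(2h)\rceil$. Then $\tau_k/2\le mh\le\tau_k$, and $\tau_i\ge\tau_k/2$ for $|i-k|<m$. By Proposition~\ref{prop: concave} we may take $\Lambda=C/\tau_k$.
\end{proof}

\section{Pluripotential solutions}

\subsection{Existence results}\label{sect: existence}

\begin{proof}[Proof of Theorem~\ref{thmA}]
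Take $N=2^j$, and let $\f^j$ be the function on $[0,T]\times X$ which equals $u_k$ at time $t_k$ and is affine in $t$ on each $[t_{k-1},t_k]$. To lighten the notation we do not show the dependence of $h$, $t_k$ and $u_k$ on $j$.

\smallskip
\noindent\textbf{Step 1.} \emph{Convergence and continuity.}
Let $t\in(0,T)$ be a dyadic multiple of $T$. For large $j$, the function $\f^j_t$ is one of the $u_k$. So it is $\omega_t$-psh and bounded by $R$, and $\MA_t(\f^j_t)\le C_t\mu$ by Corollary~\ref{cor: lip}. By Corollary~\ref{cor: compact} and a diagonal extraction, we may assume that $\f^j_t$ converges uniformly on $X$ for each such $t$.

By Corollary~\ref{cor: lip} again, the $\f^j$ are equi-Lipschitz in time on compact intervals $J\subset(0,T)$. Hence they converge uniformly on each $J\times X$ to a function $\f$, which is bounded by $R$ and locally uniformly Lipschitz in time. For $k\ge1$, $u_k$ is continuous on $\Omega$ by Corollary~\ref{cor: compact}. Thus $\f$ is continuous on $(0,T)\times\Omega$.

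For any $t\in(0,T)$ and $k=\lceil t/h\rceil$, both $u_k$ and $u_{k-1}$ tend uniformly to $\f_t$, and $\omega_{t_k}\to\omega_t$. It follows that $\f_t$ is $\omega_t$-psh, so $\f\in\mathcal P(X_T,\omega)$. Moreover,
\begin{equation}\label{eq: limit}
\MA_{t_k}(u_k)\to\MA_t(\f_t)\ \text{ weakly},\qquad F_{k-1}\to F(t,\cdot,\f_t)\ \text{ uniformly}.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{Semi-concavity and the equation.}
Let $J\subset(0,T)$ be a compact interval and $\Lambda=C/\min_J\tau$, with $C$ as in Proposition~\ref{prop: concave}. For each $x$, the piecewise affine interpolation of $u_k(x)-\Lambda t_k^2/2$ is concave on $J$. So is its limit $\f(t,x)-\Lambda t^2/2$. Thus $\f$ is locally uniformly semi-concave, and $\ddot\f\le C/\tau(t)$ in the sense of distributions in $t$.

When concave functions converge pointwise on an interval, their one-sided derivatives converge at each interior point where the limit is differentiable. Hence, with $k=\lceil t/h\rceil$, we have $\dot u_k(x)\to\dot\f(t,x)$ whenever $\dot\f(t,x)$ exists. For almost every $t$ this is the case for almost every $x$. By Corollary~\ref{cor: lip}, dominated convergence and \eqref{eq: limit}, we can pass to the limit in \eqref{eq: scheme}:
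\[
\MA_t(\f_t)=e^{\dot\f_t+F(t,\cdot,\f_t)}\mu\qquad\text{for almost every }t .
\]
So $\f$ solves \eqref{cmaf}.

\smallskip
\noindent\textbf{Step 3.} \emph{Initial data.}
Set $\f(0,\cdot)=\f_0$. In the limit, Proposition~\ref{prop: initial} gives, for $0\le s<t<T$,
\begin{equation}\label{eq: initial}
\f_t-\f_s\ge(t-s)\big(n\log(t-s)-C\big),\qquad\int_X(\f_t-\f_0)_+\,d\mu\le Ct .
\end{equation}
Hence $\f_t\to\f_0$ in $L^1(\mu)$. Since $\f$ is bounded and $f>0$ almost everywhere, the convergence also holds in $L^1(X)$. Hartogs' lemma then gives $\limsup_{t\to0}\f_t\le\f_0$ everywhere, while \eqref{eq: initial} gives $\liminf_{t\to0}\f_t\ge\f_0$ everywhere.
\end{proof}

\begin{remark}
Fix $T'<T$. For $0<t\le T'$ put $\e=t(T-T')/(2T)$. On $[t,t+\e]$ we have $\ddot\f\le C/t$, with $C$ now depending on $T'$. By \eqref{eq: initial},
\[
\partial_t^+\f_t\ge(\f_{t+\e}-\f_t)/\e-C\ge n\log t-C .
\]
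Thus $\f_t-n(t\log t-t)+Ct$ is non-decreasing on $[0,T']$.
\end{remark}

\subsection{Uniqueness}\label{sect: uniqueness}
Let $\f$ and $\psi$ be as in Theorem~\ref{thmB}. In this subsection $R$ is an upper bound for $|\f|$, $|\psi|$ and $|\phi|$, and $L=L(R)$. The constants $C$ depend only on $R$ and the data. We call a time $t$ \emph{good} if $\dot\psi_t$ exists almost everywhere and $\MA_t(\psi_t)\le e^{\dot\psi_t+F(t,\cdot,\psi_t)}\mu$. Almost every time is good.

We first compare $\psi$ with approximate subsolutions which are regular in time.

\begin{lemma}\label{lem: gronwall}
Let $I=[s_0,s_1]\subset(0,T)$, and for $t\in I$ let $v_t$ be $\omega_t$-psh with $|v_t|\le R$. Assume that $v$ is $\mathcal C^1$ in $t$, that $\dot v$ is bounded and Lipschitz in $t$ uniformly in $x$, and that
\[
\MA_t(v_t)\ge e^{\dot v_t+F(t,\cdot,v_t)-\eta}\mu\qquad(t\in I)
\]
for some constant $\eta\ge0$. Then $m(t)=\sup_X(v_t-\psi_t)_+$ satisfies
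\[
m(s_1)\le e^{LT}\big(m(s_0)+\eta(s_1-s_0)\big).
\]
\end{lemma}

\begin{proof}
The function $m$ is Lipschitz. Let $t\in(s_0,s_1)$ be a good time at which $m$ is differentiable, and let $h>0$ be small. By semi-concavity, $\MA_t(\psi_t)\le e^a\mu$ with
\[
a=\frac{\psi_t-\psi_{t-h}}h+F(t,\cdot,\psi_t)+O(h).
\]
Also $\MA_t(v_t)\ge e^b\mu$ with
\[
b=\frac{v_t-v_{t-h}}h+F(t,\cdot,v_t)-\eta-O(h).
\]
Here and below the error terms are uniform on $X$. Put $z=v_{t-h}-\psi_{t-h}$, so that $|F(t,\cdot,v_t)-F(t,\cdot,\psi_t)|\le L|z|+O(h)$. By \eqref{eq: max},
\[
\sup_X(v_t-\psi_t)\le\sup_X(z+Lh|z|)+h\eta+O(h^2).
\]
For $Lh\le1$ we have $z+Lh|z|\le(1+Lh)z_+$, hence
\[
m(t)\le(1+Lh)\,m(t-h)+h\eta+O(h^2).
\]
Thus $m'\le Lm+\eta$ almost everywhere, and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix $t_1\in(0,T)$ and a good time $\e<\min\{t_1,1/(2A),1/e\}$. Let $0<s<\e$.

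\smallskip
\noindent\textbf{Step 1.} \emph{We claim that}
\begin{equation}\label{eq: start}
\limsup_{s\to0}\ \sup_X(\f_s-\psi_\e)\le C\e|\log\e| .
\end{equation}
By \eqref{eq: S1}, Lemma~\ref{lem: gronwall} applies on $[s,\e]$ to the time-independent function $S_\e\psi_s$, with $\eta=C|\log\e|$. It gives $\psi_s\le\psi_\e+C\e|\log\e|$. Letting $s\to0$ and using $\f_0\le\psi_0$, we get, for a larger $C$,
\[
S_\e\f_0\le u:=\psi_\e+C\e|\log\e|\qquad\text{almost everywhere}.
\]
The functions $S_\e\f_s$ are $\omega_\e$-psh and uniformly bounded, and they tend to $S_\e\f_0$ in $L^1$. Since $\e$ is good, $\MA_\e(u)$ is at most a constant multiple of $\mu$. Lemma~\ref{lem: stability} shows that $\sup_X(S_\e\f_s-u)_+\to0$ as $s\to0$, which proves \eqref{eq: start}.

\smallskip
\noindent\textbf{Step 2.} \emph{Averaging the subsolution.}
Choose $0<\nu<\e-s$ so small that $|\f_\sigma-\f_{\sigma'}|\le\e$ whenever $\sigma,\sigma'\in[s,t_1]$ and $|\sigma-\sigma'|\le\nu$. For $t\in[\e,t_1]$ put
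\[
I_t=[t-\e+s,\ t-\e+s+\nu],\qquad v_t=\frac1\nu\int_{I_t}S_\e\f_\sigma\,d\sigma .
\]
Then $|v_t|\le R$, and $\dot v_t=(1-2A\e)(\f_{t-\e+s+\nu}-\f_{t-\e+s})/\nu$ is bounded and Lipschitz in $t$. For $\sigma\in I_t$ we have $|t-\sigma|\le\e$ and $|\f_\sigma-v_t|\le C\e$. By \eqref{eq: S2}, for almost every $\sigma\in I_t$,
\[
\MA_t(S_\e\f_\sigma)\ge e^{b_\sigma}\mu,\qquad b_\sigma:=(1-2A\e)\dot\f_\sigma+F(t,\cdot,v_t)-C\e .
\]

Consider the pairs $(u,b)$, where $u$ is bounded and $\omega_t$-psh, $|b|$ is at most a fixed constant, and $\MA_t(u)\ge e^b\mu$. By Lemma~\ref{lem: concavity} they form a convex set. This set is closed under uniform convergence of $u$ and $L^1(\mu)$-convergence of $b$. It therefore contains the mean of $\sigma\mapsto(S_\e\f_\sigma,b_\sigma)$ over $I_t$, taken as a Bochner integral. In other words, $v_t$ is $\omega_t$-psh and
\[
\MA_t(v_t)\ge e^{\dot v_t+F(t,\cdot,v_t)-C\e}\mu .
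\]

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}
Lemma~\ref{lem: gronwall} on $[\e,t_1]$ gives
\[
\sup_X(\f_{t_1-\e+s}-\psi_{t_1})\le C\Big(\sup_X(\f_s-\psi_\e)_++\e\Big),
\]
with $C$ independent of $s$ and $\e$. Letting $s\to0$ and using \eqref{eq: start}, we obtain $\f_{t_1-\e}\le\psi_{t_1}+C\e|\log\e|$. Letting $\e\to0$ through good times gives $\f_{t_1}\le\psi_{t_1}$. Uniqueness follows by exchanging the roles of two solutions.
\end{proof}

\begin{remark}
Suppose that the data are given only on $[0,T)$, with $T\le\infty$, and satisfy the assumptions on each $[0,T']$ with $T'<T$. By Theorem~\ref{thmB} the solutions on these intervals agree. They define a solution on $X_T$ which is locally bounded on $[0,T)\times X$ and has the other properties listed in Theorem~\ref{thmA}.
\end{remark}

\end{document}
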